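\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\Case#1{\medskip\noindent\textbf{Case #1}: }
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\def\C{\mathbb C}
\def\U{\mathbf U}
\def\g{\mathfrak g}
\def\frp{\mathfrak p}
\def\frl{\mathfrak l}
\def\fru{\mathfrak u}
\def\bc{\mathbf c}
\def\bm{\mathbf m}
\def\br{\mathbf r}
\def\eps{\varepsilon}

\begin{document}
\title[Annihilators of parabolic Verma modules]{Annihilators of scalar-type parabolic Verma modules in types $B$, $C$ and $D$}
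\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a scalar-type parabolic Verma module for a classical Lie algebra. For $\mathfrak{gl}_N$, Oshima found explicit generators of the annihilator of $M$ that work at every value of the parameter. For the orthogonal and symplectic Lie algebras, the known systems of generators need a genericity condition.

We remove this condition for the Levi subalgebras $\mathfrak{gl}_{n_1}\oplus\cdots\oplus\mathfrak{gl}_{n_k}\oplus\mathfrak{so}_{n_0}$ with all $n_j\le n_0$, and $\mathfrak{gl}_{n_1}\oplus\cdots\oplus\mathfrak{gl}_{n_k}\oplus\mathfrak{sp}_{n_0}$ with all $n_j\ge n_0$. At every parameter, the annihilator is generated by central elements, the cyclotomic relation of the Brauer algebra acting on $M\otimes V^{\otimes r}$, and explicit divisibility conditions on noncommutative Pfaffians. For simple $M$, this describes the endomorphism algebra of $M\otimes V^{\otimes r}$ with no bound on $r$.
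\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\C$ throughout.

By a classical theorem of Duflo, the annihilator of a Verma module is generated by central elements. This fails for a parabolic Verma module induced from a character, whose annihilator consists of the differential equations satisfied by the sections of a line bundle on a partial flag variety. In \cite{Os1}, Oshima wrote down generators of this ideal for $\mathfrak{gl}_N$. They are noncommutative minors that quantize the elementary divisors of a matrix, and they work at every value of the parameter.

Much less is known for the other classical Lie algebras. Oda \cite{Od} studied a similar system in the orthogonal case; we know this thesis only through the account in \cite{OO}. Oshima \cite{Os2} and Oda--Oshima \cite{OO} then replaced the elementary divisors by the minimal polynomial. They proved that the minimal polynomial and the center generate the annihilator at generic parameters. At singular parameters this is false, as Example~\ref{ex} shows. To our knowledge, the problem of finding explicit generators there has remained open.

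Our setting comes from the higher Schur--Weyl duality of Rui and Song \cite{RS}, as it is used by Gao and Rui in \cite{GR}. In that setting the minimal polynomial is the defining relation of a cyclotomic Brauer algebra. This algebra is the endomorphism algebra of the tensor module with $r$ factors, provided that all blocks of the Levi subalgebra have size at least $2r$. Gao and Rui construct singular vectors from antisymmetrizers and polynomials in the dots, using that the first dot is triangular on a parabolic Verma flag. They control the cups and caps by a saturated set of weights.

We use the same triangularity, but work past the stable range. An antisymmetrized column of strands that is longer than a block gives a singular vector which has to vanish, and this produces the missing generators. A set of labels that is stable under caps then shows that no others are needed.

To state the results, let $V$ be an $N$-dimensional space with a non-degenerate form such that $(v,w)=\eps(w,v)$, where $\eps=\pm1$. Let $G=G(V)$ be the full isometry group, $\g$ its Lie algebra, and $\U=\U(\g)$. Fix a decomposition
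\begin{equation}\label{dec}
V=W_1\oplus\cdots\oplus W_k\oplus W_0\oplus W_{-k}\oplus\cdots\oplus W_{-1},\qquad k\ge1.
\end{equation}
For $j\ge1$, the spaces $W_j$ and $W_{-j}$ are isotropic, dual to each other, and of dimension $n_j\ge1$. The space $W_0$ is non-degenerate of dimension $n_0\ge0$. All other pairs of summands are orthogonal. Let $\frp=\frl\oplus\fru$ be the stabilizer of the flag $W_1\subset W_1\oplus W_2\subset\cdots$, where $\frl$ is the Lie algebra of $L=\prod_{j\ge1}GL(W_j)\times G(W_0)$. For $\bc\in\C^k$, define
$$M=M_\bc=\U\otimes_{\U(\frp)}\C_\bc,$$
where $\C_\bc$ is the character $\sum_jc_j\tr_{W_j}$. These are all the characters of $\frp$, unless $W_0$ is an orthogonal plane.

\begin{Assumption}\label{ass}
One of the following conditions holds.
\begin{itemize}
\item[(O)] $\eps=1$, and $n_0\ge n_j$ for $1\le j\le k$.
\item[(S)] $\eps=-1$, and $n_0=0$.
\item[(S$'$)] $\eps=-1$, and $0<n_0\le n_j$ for $1\le j\le k$.
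\end{itemize}
\end{Assumption}

For instance, (S) holds for every parabolic subalgebra of $\mathfrak{sp}_N$ contained in the Siegel parabolic. Nothing is assumed about $\bc$. Put
\begin{equation}\label{us}
u_j=c_j+\frac{N-\eps}2-(n_1+\cdots+n_{j-1}),\qquad u_{-j}=n_j-u_j,\qquad u_0=\frac{n_0-\eps}2,
\end{equation}
and let
$$f(u)=\prod_{W_s\ne0}(u-u_s),\qquad a=\deg f.$$
Let $\Omega\in\g\otimes\g$ be the Casimir tensor of the form $\frac12\tr_V(yy')$. The \textit{dot} is
$$X=\Omega+\tfrac12(N-\eps)\in\U\otimes\End V.$$
The elements $\tr_VX^m$ are central, and they act on $M$ by scalars $\omega_m$.

Choose bases with $(e_p,e^q)=\delta_{p,q}$. The \textit{cup} is $\gamma=\sum_pe_p\otimes e^p$. Letting $X$ act on its first factor, we define
\begin{equation}\label{defr}
\br(u)=\frac{f(u)-f(X)}{u-X}\,\gamma\in(\U\otimes V\otimes V)[u].
\end{equation}
Let $b(u)$ be the image of $\br(u)$ in $(\U\otimes\Lambda^2V)[u]$. In the algebra $(\U\otimes\Lambda V)[u]$, put
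\begin{equation}\label{defB}
B(u)=\frac{b(u)-b(-\frac12)}{u+\frac12},\qquad B_i(u)=B(u-i+1)\cdots B(u-1)B(u).
\end{equation}
We think of $B_i(u)$ as a Pfaffian of size $2i$. Finally, let
\begin{equation}\label{defq}
q_i(u)=\prod_{j=1}^k\ \prod_{0\le m<i-n_j}(u-u_j-m)(u-u_{-j}-m),
\end{equation}
and let $R_i(u)$ be the remainder of $B_i(u)$ on division by $q_i(u)$. By the \textit{coefficients} of an element of $(\U\otimes E)[u]$ we mean its components in $\U$ with respect to a basis of $E[u]$.

\begin{THEOREM}\label{A}
Assume (O) or (S). For every $\bc\in\C^k$, the two-sided ideal $\Ann M$ is generated by
\begin{itemize}
\item[(1)] the elements $\tr_VX^m-\omega_m$ for $1\le m\le N$,
\item[(2)] the coefficients of $f(X)$,
\item[(3)] the coefficients of $R_i(u)$ for $1\le i\le N/2$.
\end{itemize}
\end{THEOREM}

In case (S$'$), split $W_0$ into two Lagrangian subspaces $W_{k+1}$ and $W_{-k-1}$, and put $c_{k+1}=0$. This gives a module $M^\flat$ to which Theorem~\ref{A} applies, and $M$ is a quotient of $M^\flat$.

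\begin{THEOREM}\label{B}
Assume (S$'$). For every $\bc\in\C^k$, the two-sided ideal $\Ann M$ is generated by $\Ann M^\flat$ and the coefficients of $f(X)$.
\end{THEOREM}

Let $J$ be the ideal generated by the elements listed in Theorem~\ref{A} or Theorem~\ref{B}. The group $G(W_0)$ acts on $M$. We write $\End_{\g,G(W_0)}$ for the $\g$-endomorphisms that commute with it. This extra condition is automatic unless $\g$ is of type $D$.

\begin{THEOREM}\label{C}
Keep Assumption~\ref{ass}, and suppose that $M$ is simple. For every $r\ge0$,
$$(\U/J\otimes\End V^{\otimes r})^G\cong\End_{\g,G(W_0)}(M\otimes V^{\otimes r}),$$
and the cyclotomic Brauer algebra maps onto this algebra.
\end{THEOREM}

The surjectivity in Theorem~\ref{C} can also be extracted from \cite{BB} and the normality results of \cite{KP}. What is new is the explicit ideal $J$.

\begin{Example}\label{ex}
Let $\g=\mathfrak{sp}_8$, $k=2$, $n_0=0$ and $z\in\C$. Let $M$ have $(n_1,n_2)=(3,1)$, and let $M'$ have $(n_1,n_2)=(2,2)$. In both cases take $(u_1,u_2)=(z+1,z)$. The two modules have the same polynomial $f$, with roots $z+1,z,2-z,1-z$. They also have the same infinitesimal character $(z+\frac12,z-\frac12,z-\frac12,z-\frac32)$. So the elements (1) and (2) for $M$ annihilate $M'$ as well. However, $\Ann M\not\subset\Ann M'$, because the nilradicals have dimensions $13$ and $14$. Thus the generators (3) are needed for every $z$.
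\end{Example}

We do not solve the problem for all parabolic subalgebras. The proofs show that the symbols of our generators generate the ideal of a nilpotent orbit closure, whatever $\bc$ is. Outside Assumption~\ref{ass}, the moment map of the flag variety can fail to be birational or can have a non-normal image, and this argument does not apply. For $\eps=1$ and any $n_0\ge1$, we prove only that the listed elements annihilate $M$.

Several ingredients have earlier sources. Products such as $B_i(u)$ occur as lowering operators for twisted Yangians in Molev's basis \cite{Mo}; see also \cite{KN}. The leading terms of Section~2 are the expectation values of \cite{EV}, and Lemma~\ref{lead}(2) is of the kind found in \cite{AS}. Lemma~\ref{half} uses the generating function calculus of \cite{Na,SW}. The auxiliary result of Section~4 rests on the construction of Kraft and Procesi \cite{KP}. For earlier work on equations of orbit closures, see \cite{DP,We,JS}.

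Here is the layout of the paper. Section~2 collects facts about the Brauer action on tensor modules. Section~3 constructs singular vectors in $M\otimes\Lambda V$ and deduces that $J$ annihilates $M$. Section~4 treats dotted cup diagrams in the commutative limit. Section~5 proves Theorems~\ref{A}--\ref{C}.

\section{The cyclotomic Brauer action on tensor modules}

\subsection{Dots, crossings and cups}
The Casimir element $C$ acts on a module of highest weight $\mu$ by $(\mu,\mu+2\rho)$. Here the standard weights $\epsilon_p$ are orthonormal, and $(\rho,\epsilon_p)=\frac12(N-\eps+1)-p$. In particular, $C$ acts on $V$ by $N-\eps$. Hence, for any module $M'$,
\begin{equation}\label{cas}
X=\tfrac12(C_{M'\otimes V}-C_{M'}\otimes1)\quad\text{on }M'\otimes V.
\end{equation}
On $V\otimes V$ we have $\Omega=S-E$, where $S$ is the flip and $E(v\otimes w)$ is a constant multiple of $(v,w)\gamma$. Also $S\gamma=\eps\gamma$.

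Let $X_j$ be the action of $X$ on $(M\otimes V^{\otimes j-1})\otimes V$. Let $S_j$ and $E_j$ be the actions of $S$ and $E$ on the factors $j$ and $j+1$ of $V^{\otimes r}$. The operators $\eps X_j,\eps S_j,\eps E_j$ satisfy the relations of the affine Brauer algebra \cite{Na,RS}. On $M\otimes V\otimes V$ we will use
\begin{equation}\label{rel}
X_1X_2=X_2X_1,\qquad SX_1=X_2S-1+ES,\qquad(X_1+X_2)\gamma=0.
\end{equation}
These follow from \eqref{cas} and the identity $X_2=SX_1S+S-E$.

The next lemma, which is \cite[Proposition~3.2]{GR} in our notation, says that the action factors through a cyclotomic Brauer algebra in the sense of \cite{AMR}.

\begin{Lemma}\label{flag}
The operator $f(X)$ is zero on $M\otimes V$. If the roots of $f$ are distinct, then $f$ is the minimal polynomial of $X$.
\end{Lemma}

\begin{proof}
The module $M\otimes V$ has a filtration whose subquotients are induced from the $\frp$-modules $\C_\bc\otimes W_s$. By \eqref{cas}, $X$ preserves it. If $\eta$ is a highest weight of $W_s$ for $\frl$, then $X$ acts on the corresponding subquotient by
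\begin{equation}\label{content}
(\bc+\rho,\eta)+\tfrac12(\eta,\eta)=u_s.\qedhere
\end{equation}
\end{proof}

\subsection{Generic parameters}
We call $\bc$ \textit{generic} if $1,c_1,\dots,c_k$ are linearly independent over $\mathbb Q$. Generic parameters are Zariski dense. For generic $\bc$, no root outside $\frl$ is integral, so $M$ is simple by \cite[Theorem~9.12]{Hu}.

\begin{Lemma}\label{order}
Let $\bc$ be generic, and let $s\ne0$. There is a parabolic subalgebra $\frp'$ with Levi factor $\frl$ for which $W_s$ is the last summand in \eqref{dec}, and a generic scalar-type module $M'$ for $\frp'$, with the following properties. The number $u_t$ attached to each summand $W_t$ is the same for $M$ and $M'$, and $\Ann M'=\Ann M$.
\end{Lemma}

\begin{proof}
Reorder the summands to get $\frp'$. Choose Borel subalgebras of $\frp$ and $\frp'$ that have the same intersection with $\frl$. Define $M'$ by requiring that the $\rho$-shifted highest weights of $M$ and $M'$ agree. By \eqref{content}, the numbers $u_t$ do not change.

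The two Borel subalgebras are joined by a sequence of reflections in roots outside $\frl$. Duflo's theorem \cite{Du} states that $L(\mu)$ and $L(s_\alpha\cdot\mu)$ have the same annihilator if $\alpha$ is simple and $\langle\mu,\alpha^\vee\rangle\notin\mathbb Z$. It applies at each step, and both $M$ and $M'$ are simple.
\end{proof}

\subsection{Leading terms}
Let $\bm$ be the highest weight vector of $M$, and let $\fru^-$ be the opposite nilradical. Let $F$ be a finite-dimensional $\g$-module. A homomorphism $\phi:M\to M\otimes F$ is determined by the singular vector $\phi(\bm)$. Its \textit{leading term} $\langle\phi\rangle\in F^\frl$ is defined by
$$\phi(\bm)\in\bm\otimes\langle\phi\rangle+\fru^-M\otimes F.$$
Choose dual bases $\{y_\alpha^+\}$ of $\fru$ and $\{y_\alpha^-\}$ of $\fru^-$. Let $D\in\End V$ act on $W_s$ by $u_s$.

\begin{Lemma}\label{lead}
\begin{itemize}
\item[(1)] If $M$ is simple and $\langle\phi\rangle=0$, then $\phi=0$.
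\item[(2)] For a homomorphism $\psi:M\to M\otimes V\otimes F$, we have $\langle X\psi\rangle=Z\langle\psi\rangle$, where
$$Z=D\otimes1-\sum_\alpha y_\alpha^-\otimes y_\alpha^+\in\End(V\otimes F).$$
\end{itemize}
\end{Lemma}

\begin{proof}
Grade $M$ by a central element of $\frl$ that is positive on $\fru$. If $\phi\ne0$, the components of $\phi(\bm)$ in $M$ of the highest degree are killed by $\fru$. In a simple module they are multiples of $\bm$. This proves (1).

For (2), write $\Omega=\Omega_\frl+\sum y_\alpha^-\otimes y_\alpha^++\sum y_\alpha^+\otimes y_\alpha^-$. The first sum does not contribute to the leading term. Since $\psi(\bm)$ is killed by $\fru$, in the second sum we may replace the action of $y_\alpha^+$ on $M$ by minus its action on $V\otimes F$. This gives the stated formula, with $D$ replaced by the operator that acts on $W_s$ as
$$(\bc,\eta)-\sum_\alpha y_\alpha^-y_\alpha^++\tfrac12(N-\eps).$$
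Here $\eta$ is a highest weight of $W_s$. Evaluating $C$ on a vector of this weight gives $N-\eps=(\eta,\eta+2\rho)+2\sum y_\alpha^-y_\alpha^+$ on $W_s$. So the operator is $D$, by \eqref{content}.
\end{proof}

\section{Singular vectors in $M\otimes\Lambda V$}

In this section we assume that either $\eps=1$ and $n_0\ge1$, or $\eps=-1$ and $n_0=0$. In both cases $(-1)^{a-1}=\eps$.

The elements $\br(u)$, $b(u)$ and $B_i(u)$ are $G$-invariant. So they define homomorphisms from $M$ to $M\otimes V\otimes V$ or to $M\otimes\Lambda V$. Such a homomorphism is zero if and only if the coefficients of the element annihilate $M$.

\begin{Lemma}\label{half}
If $\bc$ is generic, then $b(-\frac12)$ is zero on $M$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{flag}, we have $\br(u)=f(u)\sigma(u)$ on $M$, where $\sigma(u)=(u-X_1)^{-1}\gamma$. By \eqref{rel},
$$(u-X_2)^{-1}S-S(u-X_1)^{-1}=(u-X_2)^{-1}(1-ES)(u-X_1)^{-1}.$$
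We apply both sides to $\gamma$. Again by \eqref{rel},
$$(u-X_2)^{-1}\gamma=-\sigma(-u),\qquad(u-X_2)^{-1}\sigma(u)=\frac{\sigma(u)-\sigma(-u)}{2u}.$$
Moreover, $ES\sigma(u)$ is a scalar multiple of $\gamma$, because $\End_\g M=\C$. It follows that
\begin{equation}\label{refl}
(uS+\tfrac12)\br(u)=\ell(u)\br(-u)
\end{equation}
for a scalar rational function $\ell(u)$.

Since $f$ is the minimal polynomial of $X$, the homomorphism $\br(u)$ is non-zero for every $u\in\C$. So $\ell$ is a polynomial. The leading term of $\br(u)$ is $u^{a-1}\gamma$, and hence that of $\ell(u)$ is $\eps(-1)^{a-1}u=u$. Setting $u=0$ in \eqref{refl} gives $\ell(0)=\frac12$. Thus $\ell(u)=u+\frac12$. At $u=-\frac12$, equation \eqref{refl} says that $(1-S)\br(-\frac12)=0$. This is the assertion.
\end{proof}

The following lemma is the main computation. Let $\theta$ be the $GL(W_1)$-invariant element $\sum_pe_p\wedge e^p$, where $e_p$ runs over a basis of $W_1$ and $e^p\in W_{-1}$.

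\begin{Lemma}\label{column}
Let $\bc$ be generic, and let $m\ge0$. If a homomorphism $\phi:M\to M\otimes\Lambda^{2m}V$ satisfies $\langle\phi\rangle\in\C\theta^m$, then
$$\langle b(u_{-1}-m)\phi\rangle\in\C\theta^{m+1}.$$
\end{Lemma}

\begin{proof}
Let $\mu:V\otimes\Lambda V\to\Lambda V$ be the multiplication. Put
$$\xi=\sum_pe_p\otimes(e^p\wedge\langle\phi\rangle),\qquad\eta=\eta(u)=\frac{f(u)-f(Z)}{u-Z}\,\xi,$$
where the sum is over a basis of $V$. The vector $\xi$ is the leading term of a homomorphism $M\to M\otimes V\otimes\Lambda V$. So Lemmas~\ref{flag} and~\ref{lead}(2) give
\begin{equation}\label{eta}
\langle b(u)\phi\rangle=\mu(\eta),\qquad(u-Z)\eta=f(u)\xi.
\end{equation}

Let $V''=(W_1\oplus W_{-1})^\perp$. Let $\Lambda^{(h)}\subset\Lambda^{2m+1}V$ be spanned by the monomials with exactly $h$ factors from $V''$. Consider the four subspaces
$$\mathcal S_1=W_1\otimes\Lambda^{(0)},\quad\mathcal S_2=V''\otimes\Lambda^{(1)},\quad\mathcal S_3=W_{-1}\otimes\Lambda^{(0)},\quad\mathcal S_4=W_{-1}\otimes\Lambda^{(2)}.$$
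The sum $\sum y_\alpha^-\otimes y_\alpha^+$ has three kinds of terms.
\begin{itemize}
\item[(i)] Terms with $y_\alpha^+$ in the Lie algebra of $G(V'')$. They preserve $\mathcal S_2$ and kill the other three spaces.
\item[(ii)] Terms in which $y_\alpha^+$ maps $W_{-1}$ to $W_1$. They map $\mathcal S_1$ to $\mathcal S_3$ and kill the other three spaces.
\item[(iii)] Terms in which $y_\alpha^+$ maps $W_{-1}$ to $V''$ and $V''$ to $W_1$. They map $\mathcal S_1$ to $\mathcal S_2$, map $\mathcal S_2$ to $\mathcal S_3\oplus\mathcal S_4$, and kill $\mathcal S_3$ and $\mathcal S_4$.
\end{itemize}
Since $\xi\in\mathcal S_1\oplus\mathcal S_2\oplus\mathcal S_3$, we can write $\eta=\eta_1+\eta_2+\eta_3+\eta_4$ with $\eta_h\in\mathcal S_h$. Each $\eta_h$ is $GL(W_1)$-invariant. In particular,
$$\mu(\eta_1+\eta_3)\in\Lambda^{2m+2}(W_1\oplus W_{-1})^{GL(W_1)}=\C\theta^{m+1}.$$
It remains to show that $\mu(\eta_2)+\mu(\eta_4)=0$ at $u=u_{-1}-m$.

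Let $T:\mathcal S_2\to\mathcal S_4$ be the component of the terms (iii). The component of \eqref{eta} in $\mathcal S_4$ is
$$(u-u_{-1})\eta_4+T\eta_2=0.$$
For $v\in V''$ and $w\in W_{-1}$ we have $\Omega(v\otimes w)=w\otimes v$. So $T$ is the sum of all exchanges of the first tensor factor with an exterior factor from $W_{-1}$. By $GL(W_1)$-invariance, each monomial of $\eta_2$ has exactly $m$ such factors. Each exchange changes the sign of the product $\mu$. Therefore
\begin{equation}\label{keyeq}
(u-u_{-1})\,\mu(\eta_4)=m\,\mu(\eta_2).
\end{equation}

\Case{1. $m>0$} At $u=u_{-1}-m$, equation \eqref{keyeq} gives $\mu(\eta_2)+\mu(\eta_4)=0$.

\Case{2. $m=0$} Here $\mathcal S_4=0$. At $u=u_{-1}$, equation \eqref{eta} gives $Z\eta=u_{-1}\eta$. On $(V/W_{-1})\otimes\Lambda V$, the operator $Z$ is triangular with diagonal entries $u_s$ for $s\ne-1$. These differ from $u_{-1}$. So $\eta\in W_{-1}\otimes\Lambda V$, and $\eta_2=0$.
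\end{proof}

\begin{Prop}\label{vanish}
For every $\bc\in\C^k$ and every $i\ge1$, the coefficients of $R_i(u)$ annihilate $M$.
\end{Prop}

\begin{proof}
The coefficients of $R_i(u)$ depend polynomially on $\bc$. So does the action of $\U$ on $M_\bc\cong\U(\fru^-)$. Hence we may assume that $\bc$ is generic.

Starting from $\phi=\mathrm{id}_M$, apply Lemma~\ref{column} for $m=0,1,\dots,n_1$. It shows that the leading term of
$$b(u_{-1}-n_1)\cdots b(u_{-1}-1)\,b(u_{-1})$$
is a multiple of $\theta^{n_1+1}=0$. By Lemma~\ref{lead}(1), this product is zero on $M$. By Lemma~\ref{half}, we may replace $b$ by $B$. The element $B(u)$ depends only on $f$. So Lemma~\ref{order} gives
\begin{equation}\label{string}
B(u_s-n_{|s|})\cdots B(u_s-1)\,B(u_s)=0\quad\text{on }M,\text{ for all }s\ne0.
\end{equation}

If $0\le m<i-n_{|s|}$, then the left side of \eqref{string} occurs as a string of consecutive factors in $B_i(u_s+m)$. Thus $B_i(u)$ is zero on $M$ at every root of $q_i(u)$. These roots are distinct, so $R_i(u)$ is zero on $M$.
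\end{proof}

\section{Dotted cup diagrams in the commutative limit}

\subsection{Covariants and caps}
Let $x$ denote a variable element of $\g$. A \textit{covariant} is a $G$-invariant polynomial function $c(x;v_1,\dots,v_r)$ that is multilinear in $v_1,\dots,v_r\in V$. Its \textit{coefficients} are the elements of $\C[\g]$ obtained by fixing the vectors. By the first fundamental theorem of invariant theory \cite{GW}, the covariants are spanned by products of traces $\tr x^m$ and dotted cups $(x^mv_p,v_q)$. A \textit{cap} substitutes $e_h$ and $e^h$ for two of the arguments and sums over $h$.

Put $\kappa=\frac12(1+\eps)$. The form $(x^mv,w)$ is alternating if $m\equiv\kappa\pmod2$, and symmetric otherwise. Define
\begin{equation}\label{defP}
A(t)=\frac{(tx)^\kappa}{1-t^2x^2},\qquad P_i(t)=\Pf\big((A(t)v_p,v_q)\big)_{1\le p,q\le2i}=\sum_dP_{i,d}\,t^d.
\end{equation}
Thus $P_{i,d}$ is a covariant of degree $d$ in $x$, and $P_0(t)=1$.

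Let $\mathcal O_\lambda\subset\g$ be the nilpotent $G$-orbit of Jordan type $\lambda$, and let $I_\lambda\subset\C[\g]$ be the ideal of its closure. In this section, $a$ denotes the number of columns of $\lambda$, and $m_1\ge\cdots\ge m_a$ denote their lengths. Then $x^j$ has rank $r_j=m_{j+1}+\cdots+m_a$ on $\mathcal O_\lambda$.

\begin{Defn}
Let $\Sigma_\lambda$ be the set of pairs $(i,d)$ with $i\ge0$ such that
$$d>i(j-2)+r_j\quad\text{for some }j\ge1\text{ with }j\equiv\kappa\pmod2.$$
Let $\mathcal R_\lambda$ be the span of the following covariants, with their arguments in any order:
\begin{itemize}
\item[(1)] $P_{i,d}$ for $(i,d)\in\Sigma_\lambda$,
\item[(2)] $(x^av_1,v_2)$,
\item[(3)] $\tr(x^m)\,c$ for $m\ge1$ and any covariant $c$.
\end{itemize}
Let $K_\lambda\subset\C[\g]$ be the ideal generated by the coefficients of $\mathcal R_\lambda$.
\end{Defn}

The set $\Sigma_\lambda$ is saturated in the following sense.

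\begin{Lemma}\label{caps}
If $a\ge1$, then $\mathcal R_\lambda$ is stable under caps.
\end{Lemma}

\begin{proof}
This is clear for the covariants (2) and (3). If $\eps=1$, then a cap kills every alternating covariant. Suppose that $\eps=-1$, and put $a_{pq}=(Av_p,v_q)$. Expanding along the last two rows gives
$$P_i(v_1,\dots,v_{2i-2},v,w)=(Av,w)P_{i-1}-\sum_{p<q}\big[(Av_p,v)(Av_q,w)-(Av_q,v)(Av_p,w)\big]\frac{\partial P_{i-1}}{\partial a_{pq}}.$$
The operator $A$ is self-adjoint. So the cap on $v,w$ turns $(Av,w)$ into $\tr A$, and it turns the bracket into $2(A^2v_p,v_q)$. Since $2A^2=2A+t\,\partial_tA$, the result is
$$\big(\tr A(t)-2(i-1)-t\,\partial_t\big)P_{i-1}(t).$$
Modulo covariants of type (3), the cap therefore sends $P_{i,d}$ to a multiple of $P_{i-1,d}$. Here $j\ge2$ in the definition of $\Sigma_\lambda$, so $(i,d)\in\Sigma_\lambda$ implies $(i-1,d)\in\Sigma_\lambda$.
\end{proof}

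\subsection{Removing a column}
Let $\lambda'$ be obtained from $\lambda$ by removing the first column. Let $V'$ have dimension $r_1$ and a non-degenerate form of sign $-\eps$, and use primes for the objects attached to it. For $y\in H=\Hom(V,V')$, define $y^*$ by $(y^*v',v)=(v',yv)'$. Then $x=y^*y\in\g$ and $x'=yy^*\in\g'$. We have
\begin{equation}\label{lift}
\tr x'^m=\tr x^m\quad(m\ge1),\qquad(x'^myv,yw)'=(x^{m+1}v,w).
\end{equation}

Iterating this gives spaces $V^{(j)}$ of dimension $r_j$. Let $\mathcal Z$ be the scheme of sequences of maps $y_j:V^{(j-1)}\to V^{(j)}$ such that $y_jy_j^*=y_{j+1}^*y_{j+1}$ for $1\le j<a$, where $V^{(0)}=V$ and $y_a=0$. We use the following result.

\begin{Theorem}\cite[Theorem~5.3]{KP}\label{KPthm}
The scheme $\mathcal Z$ is a reduced complete intersection. The map $y_1^*y_1$ identifies the quotient of $\mathcal Z$ by $\prod_{j\ge1}G(V^{(j)})$ with $\overline{\mathcal O}_\lambda$.
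\end{Theorem}

We have $\mathcal Z=H\times_{\g'}\mathcal Z'$. Take invariants under $\prod_{j\ge2}G(V^{(j)})$, and apply Theorem~\ref{KPthm} to $\lambda'$. This shows that $\C[H]/I_{\lambda'}\C[H]$ is a subring of $\C[\mathcal Z]$. Applying the theorem to $\lambda$, we obtain
\begin{equation}\label{elim}
h(y^*y)\in I_{\lambda'}\C[H]\quad\text{for all }h\in I_\lambda.
\end{equation}

\begin{Lemma}\label{lifting}
Let $a\ge2$ and $c\in\mathcal R_{\lambda'}$. For fixed $v_1,\dots,v_r\in V$, there is an $h\in K_\lambda$ such that $c(yy^*;yv_1,\dots,yv_r)=h(y^*y)$.
\end{Lemma}

\begin{proof}
For the covariants (2) and (3), this follows from \eqref{lift}. Let $c=P'_{i,d}$, where $d>i(j-2)+r'_j$. Since $r'_j=r_{j+1}$ and $j\ge1$, we have
$$d+i>i(j-1)+r_{j+1}\ge l(j-1)+r_{j+1}\quad\text{for }0\le l\le i.$$
So $(l,d+i)\in\Sigma_\lambda$ for all these $l$.

\Case{1. $\eps=1$} By \eqref{lift}, the substitution replaces $A'(t)$ by $A(t)/t$. So it replaces $P'_{i,d}$ by $P_{i,d+i}$.

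\Case{2. $\eps=-1$} The substitution replaces $A'(t)$ by $(A(t)-1)/t$. Expand the Pfaffian of a sum. Then $P'_{i,d}$ is replaced by a linear combination of coefficients of the $P_{l,d+i}$ with $l\le i$.
\end{proof}

We call $\lambda$ \textit{paired} if $m_j=m_{j+1}$ whenever $j<a$ and $j\not\equiv\kappa\pmod2$. If $\lambda$ is paired, then so is $\lambda'$.

\begin{Prop}\label{comm}
If $\lambda$ is paired and $a\ge1$, then $I_\lambda\subset K_\lambda$.
\end{Prop}

\begin{proof}
We use induction on $a$. If $a=1$, then $\mathcal O_\lambda=\{0\}$ and the assertion is clear. Let $a\ge2$ and $h\in I_\lambda$.

By \eqref{elim} and induction, $h(y^*y)$ is a sum of products $c(yy^*;v'_1,\dots,v'_r)g(y)$ with $c\in\mathcal R_{\lambda'}$, $v'_p\in V'$ and $g\in\C[H]$. Average over $G'$. Then $h(y^*y)$ becomes a sum of terms $c(yy^*;\tau(y))$, where $\tau:H\to V'^{\otimes r}$ is a $G'$-equivariant polynomial map.

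By the first fundamental theorem for $G'$, the map $\tau$ is a linear combination of permuted tensor products of vectors $yv$ and cups $\gamma'$. The scalars in this combination are polynomials in $y^*y$. Inserting a cup into $c$ is the same as applying a cap. By Lemmas~\ref{caps} and~\ref{lifting}, there is therefore an $h_1\in K_\lambda$ with $h(y^*y)=h_1(y^*y)$.

It remains to show that $K_\lambda$ contains the kernel of $\C[\g]\to\C[H]$. This kernel is described by the second fundamental theorem \cite{GW}.

\Case{1. $\eps=1$} The kernel is generated by the Pfaffians of size $r_1+2$ of the form $(xv,w)$. They are the coefficients of $P_{i,i}$ for $i=r_1/2+1$. Taking $j=1$ shows that $(i,i)\in\Sigma_\lambda$.

\Case{2. $\eps=-1$} The kernel is generated by the minors of $x$ of size $r_1+1$. Put $i=r_2/2+1$. Since $m_1=m_2$, we have $r_1+1=N/2+i$. Let $\bar\gamma\in\Lambda^2V$ be the image of $\gamma$. By the Lefschetz decomposition,
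$$\Lambda^{r_1+1}V=\bar\gamma^i\wedge\Lambda^{N/2-i}V.$$
Apply the algebra endomorphism $\Lambda x$ of $\Lambda V$. We see that the minors lie in the ideal generated by the coefficients of $(\Lambda x(\bar\gamma))^i$. Up to a scalar, these are the Pfaffians of size $2i$ of the form $(x^2v,w)$. Such a Pfaffian is the coefficient of $t^{2i}$ in the Pfaffian of $((A(t)-1)v,w)$. So it is a linear combination of coefficients of the $P_{l,2i}$ with $l\le i$. Since $2i>r_2$, taking $j=2$ shows that $(l,2i)\in\Sigma_\lambda$.
\end{proof}

\section{Proof of Theorems~\ref{A}, \ref{B} and \ref{C}}

We keep Assumption~\ref{ass}. Identify $\gr\U$ with $\C[\g]$ by the form $\frac12\tr_V(yy')$. Then the symbol of $X$ is $x$.

Let $\lambda$ be the partition whose columns have lengths $\dim W_s$. It has $a=\deg f$ columns. List $n_1,\dots,n_k$ in decreasing order as $\bar n_1,\dots,\bar n_k$. The columns of $\lambda$ are
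$$(n_0,\bar n_1,\bar n_1,\dots,\bar n_k,\bar n_k)\ \text{ if }\eps=1,\qquad(\bar n_1,\bar n_1,\dots,\bar n_k,\bar n_k,n_0)\ \text{ if }\eps=-1.$$
So $\lambda$ is the Jordan type of a nilpotent element of $\g$, and it is paired. If $\eps=1$, all its parts are odd. Hence $\mathcal O_\lambda$ is always a single orbit of the identity component $G^\circ$. By \cite[Theorem~7.3.3]{CM}, it is the Richardson orbit of $\frp$.

The ideal $\gr\Ann M$ is $G^\circ$-stable, and it annihilates $\gr M=\C[\fru]$. So it vanishes on $G^\circ\fru=\overline{\mathcal O}_\lambda$. Together with Proposition~\ref{comm}, this gives
\begin{equation}\label{squeeze}
\gr\Ann M\subset I_\lambda\subset K_\lambda.
\end{equation}
Consequently, an ideal $J\subset\Ann M$ equals $\Ann M$ as soon as $K_\lambda\subset\gr J$. In that case we also have $\gr J=I_\lambda$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{A}:}
By Lemma~\ref{flag} and Proposition~\ref{vanish}, $J\subset\Ann M$. The generators (1) and (2) show that $\gr J$ contains all $\tr x^m$ with $m\ge1$, and the coefficients of $x^a$. We must show that it contains the coefficients of $P_{i,d}$ for $(i,d)\in\Sigma_\lambda$.

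Filter $(\U\otimes\Lambda V)[u]$ by giving $\g$ and $u$ degree one. Put $\beta_m=\sum_px^me_p\wedge e^p$. It vanishes unless $m\equiv\kappa\pmod2$. Since $a=2k+\kappa$, we have $\beta_{a-1}=0$. By \eqref{defr} and \eqref{defB}, $B(u)$ has degree at most $a-2$, and its symbol is $\sum_{m\le a-2}\beta_mu^{a-2-m}$.

Identify $\Lambda V$ with the alternating forms on $V$. Then $(\sum_{m\ge0}\beta_mt^m)^i$ is a non-zero multiple of $P_i(t)$. Therefore, modulo the coefficients of $x^a$ and up to a non-zero scalar, the symbol of $B_i(u)$ in degree $i(a-2)$ is
$$\sum_dP_{i,d}\,u^{i(a-2)-d}.$$
The symbol of $q_i(u)$ is $u^{e_i}$, where $e_i=2\sum_j\max(i-n_j,0)$. So the symbol of $R_i(u)$ in degree $i(a-2)$ consists of the terms of the symbol of $B_i(u)$ in which the exponent of $u$ is less than $e_i$. Hence $\gr J$ contains the coefficients of $P_{i,d}$ whenever
\begin{equation}\label{bound}
d>i(a-2)-e_i=(\kappa-2)i+2\sum_{j=1}^k\min(i,n_j).
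\end{equation}

Now let $(i,d)\in\Sigma_\lambda$, with corresponding index $j=2l+\kappa$. Then $r_j=2\sum_{p>l}\bar n_p$, and so
$$d>(\kappa-2)i+2\Big(li+\sum_{p>l}\bar n_p\Big).$$
This implies \eqref{bound}. Thus $K_\lambda\subset\gr J$, and the theorem follows from \eqref{squeeze}.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{B}:}
Since $M$ is a quotient of $M^\flat$, Lemma~\ref{flag} gives $J\subset\Ann M$. The partition $\lambda^\flat$ attached to $M^\flat$ is obtained from $\lambda$ by replacing the last column, of length $n_0$, by two columns of length $n_0/2$. This does not change $r_j$ for even $j$. So $\Sigma_\lambda=\Sigma_{\lambda^\flat}$.

By the proof of Theorem~\ref{A}, $\gr\Ann M^\flat$ contains the traces and the coefficients of $P_{i,d}$ for $(i,d)\in\Sigma_\lambda$. The coefficients of $f(X)$ supply those of $x^a$. Thus $K_\lambda\subset\gr J$, and we conclude by \eqref{squeeze}.\qed

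\medskip
\noindent\textbf{Proof of Theorem~\ref{C}:}
Put $F=\End V^{\otimes r}$. Since $J=\Ann M$, the action gives an injective homomorphism
\begin{equation}\label{inj}
(\U/J\otimes F)^G\longrightarrow\End_{\g,G(W_0)}(M\otimes V^{\otimes r}).
\end{equation}
By Lemma~\ref{lead}(1), the target has dimension at most $\dim F^L$.

Since $\gr J=I_\lambda$, the dimension of the source of \eqref{inj} does not depend on $\bc$. To bound it from below, choose $\bc$ integral, with $c_k$ and all $c_j-c_{j+1}$ large compared with $r$. Then $M_\bc$ has a finite-dimensional simple quotient $Q$, and $\U/J$ maps onto $\End Q$. By \cite{PRV}, taking leading terms identifies $\Hom_\g(Q,Q\otimes F)$ with the space of vectors of weight zero in $F$ that are killed by $e_\alpha^{\langle\bc,\alpha^\vee\rangle+1}$ for all simple roots $\alpha$. For our choice of $\bc$, this space is $F^\frl$. The identification is $G(W_0)$-equivariant. Hence $\dim(\End Q\otimes F)^G=\dim F^L$, and \eqref{inj} is bijective.

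Finally, $(\C[\g]\otimes F)^G$ is spanned by products of traces and dotted Brauer diagrams, by the first fundamental theorem. These are symbols of products of the elements $\tr_VX^m$, $X_j$, $S_j$ and $E_j$. The first of these act by scalars. So the operators $X_j,S_j,E_j$ generate the algebra in \eqref{inj}. By Lemma~\ref{flag}, it is a quotient of the cyclotomic Brauer algebra.\qed

\end{document}
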